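\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Fhat}{\widehat{\F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Fun}{\mathrm{Fun}}
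\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{D\'ecalage as a localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper promotes the theorem that d\'ecalage turns the page of a spectral sequence to an
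equivalence of homotopy theories. Filtered spectra up to $\E^{r+1}$-equivalence are complete modules
over a rescaled Whitehead filtration of the sphere. For a general $t$-structure, d\'ecalage alone is an
equivalence on all pages exactly when the ambient $\infty$-category, modulo objects without homotopy, is
the derived $\infty$-category of the heart.
\end{abstract}

\section{Introduction}

Many filtrations depend on a choice whose effect is gone by the second page of the spectral sequence.
An Adams tower depends on a resolution, and a skeletal filtration depends on a cell structure.
What is canonical in such cases is a filtration up to $\E^2$-equivalence. D\'ecalage extracts an invariant from
such an object. The purpose of this paper is to determine how much that invariant remembers and which
values it takes.

Let $\Cscr$ be a stable $\infty$-category with sequential limits and colimits and a $t$-structure with heart
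$\Ascr$. Write $\F\Cscr=\Fun(\bZ^\op,\Cscr)$ for the $\infty$-category of decreasing filtrations. Antieau defines
$\Dec\colon\F\Cscr\to\F\Cscr$ by realizing the Whitehead tower for the Beilinson $t$-structure. Following
Deligne~\cite{deligne} for filtered complexes and Levine~\cite{levine} for cosimplicial spectra, he proves the following.

\begin{theorem}[{\cite[Thm.~4.13]{antieau}}]\label{thm:antieau}
For $r\geq 1$, there are natural isomorphisms $\E^r_{-t,s+2t}(\Dec(F))\iso\E^{r+1}_{s,t}(F)$ compatible with the
differentials.
\end{theorem}

Let $W_r$ be the class of maps which induce isomorphisms on $\E^r$-pages, and let
$\L_r\Cscr=\F\Cscr[W_r^{-1}]$ be the $\infty$-categorical localization. By Theorem~\ref{thm:antieau},
$W_{r+1}=\Dec^{-1}(W_r)$, so there is an induced functor
\begin{equation}\label{eq:main}
\Dec\colon\L_{r+1}\Cscr\longrightarrow\L_r\Cscr.
\end{equation}
The strongest form of page-turning would say that~\eqref{eq:main} is an equivalence. For filtered chain complexes this is
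a theorem of Cirici--Guill\'en~\cite[Thm.~2.19]{cg}, lifted to a Quillen equivalence by
Cirici--Egas Santander--Livernet--Whitehouse~\cite{celw}. We will see that for spectra it is false for every $r$.

Our first result corrects the statement: one must apply d\'ecalage to the ground ring as well.
For an $\bE_1$-algebra $R$ in $\F\Sp$, let $\Mod_R$ be the $\infty$-category of left $R$-modules in $\F\Sp$ and let
$\widehat{\Mod}_R$ be the full subcategory of complete ones. D\'ecalage is lax monoidal, so it takes $R$-modules to
$\Dec(R)$-modules. Write $\Dec^{(r)}$ for its $r$-fold iterate.

\begin{theorem}[See Theorem~\ref{thm:modules}]\label{thm:intro_modules}
Let $R$ be any filtered $\bE_1$-ring and let $r\geq 1$. The functor $\Dec^{(r)}\colon\Mod_R\to\Mod_{\Dec^{(r)}(R)}$ is a
localization, and d\'ecalage induces equivalences
$$\Mod_R[W_{r+1}^{-1}]\we\Mod_{\Dec(R)}[W_r^{-1}]\we\widehat{\Mod}_{\Dec^{(r)}(R)}.$$
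\end{theorem}

\begin{corollary}\label{cor:intro_spectra}
Let $\bS_r=\tau_{\geq\lceil\star/r\rceil}\bS$. Then $\L_{r+1}\Sp\we\widehat{\Mod}_{\bS_r}$. A filtered spectrum is an $r$-fold
d\'ecalage if and only if it admits an $\bS_r$-module structure.
\end{corollary}

Thus the completed $\bS_r$-module $\Dec^{(r)}(F)$ is a complete invariant of $F$ up to $\E^{r+1}$-equivalence, and every complete module
occurs. Theorem~\ref{thm:grothendieck} gives a corresponding description of $\L_{r+1}\Cscr$ for every Grothendieck $t$-structure.

Our second result says when no correction is needed. It has no hypotheses beyond those of Theorem~\ref{thm:antieau}.
Let $\Nscr\subseteq\Cscr$ consist of the objects all of whose homotopy objects vanish.

\begin{theorem}[See Theorem~\ref{thm:criterion}]\label{thm:intro_criterion}
The functor~\eqref{eq:main} is an equivalence for all $r\geq 1$ if and only if it is one for $r=1$, if and only if
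realization of complexes induces an equivalence $\D(\Ascr)\we\Cscr/\Nscr$.
\end{theorem}

It can happen that~\eqref{eq:main} is an equivalence for all $r\geq 2$ but not for $r=1$; see Example~\ref{ex:neeman}. For
separated Grothendieck $t$-structures we settle each page separately. Call an object \emph{formal} if it is equivalent to
$\bigoplus_nB_n[n]$ with $B_n\in\Ascr$.

\begin{theorem}[See Theorem~\ref{thm:higher} and Corollary~\ref{cor:first}]\label{thm:intro_higher}
Suppose that the $t$-structure on $\Cscr$ is Grothendieck and separated.
\begin{enumerate}
\item[{\em (i)}] For $r=1$, the functor~\eqref{eq:main} is an equivalence if and only if every object of $\Cscr$ receives a
$\pi_*$-epimorphism from a formal object.
\item[{\em (ii)}] For any given $r\geq 2$, it is an equivalence if and only if every object of $\Cscr$ admits a $\pi_*$-monomorphism
to a formal object. If this condition fails, then~\eqref{eq:main} is not essentially surjective for any $r\geq 1$.
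\end{enumerate}
\end{theorem}

For a general $t$-structure and a single $r\geq 2$ we prove only a necessary condition, Proposition~\ref{prop:obstruction}.
We do not know whether it is sufficient in that generality.

The closest precedent for Theorem~\ref{thm:intro_modules} is Lawson's paper~\cite{lawson}. Lawson turns the page in a category enriched in filtered
spaces by applying d\'ecalage to its mapping objects. He relates this operation to derived exact couples, studies when the result is stable,
and applies it to modules over filtered rings to recover Pstr\k{a}gowski's synthetic spectra~\cite{pstragowski}. The idea of
performing d\'ecalage on a whole module category is therefore his. The point here is to identify the localization at the
$\E^{r+1}$-equivalences, for all $r$ and with no boundedness or convergence assumption.

\paragraph{Additional related work.}
The case $r=1$ of Corollary~\ref{cor:intro_spectra} is an unbounded filtered counterpart of the $\E^2$-model structures of
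Dwyer--Kan--Stover~\cite{dks}. For the modern form of that theory and its relation to filtered modules, see
Patchkoria--Pstr\k{a}gowski~\cite{pp} and Balderrama--Pstr\k{a}gowski~\cite[Sec.~9.2]{bp}. A symmetric monoidal $\infty$-categorical form of the
equivalence for filtered complexes appears in work of Boavida de Brito--Cirici--Horel~\cite{bch}. As for methods, our modified cones are
analogues of the $r$-cones of~\cite{cg,celw}. The proof of Theorem~\ref{thm:intro_modules} follows the pattern of the approximation theorems of
Waldhausen and Cisinski~\cite[Sec.~7.6]{cisinski}, and that of Theorem~\ref{thm:intro_criterion} ends with the shift argument of~\cite{cg}.

\section{D\'ecalage and cofibrations}\label{sec:decalage}

The hypotheses on $\Cscr$ from the introduction are in force throughout. We write $|F|=\colim_{j\to-\infty}F^j$ and $F(k)^j=F^{j-k}$.
The filtration $\ins^jX$ is $X$ in degrees $\leq j$ and zero otherwise. Complexes are indexed by $K_n=K^{-n}$.
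Localizations are formed in a larger universe when necessary. We use the following facts from~\cite[Secs.~3, 4, and 8]{antieau}.

\begin{enumerate}
\item[(B1)] A filtration $F$ is $n$-connective in the Beilinson $t$-structure if $\gr^jF\in\Cscr_{\geq n-j}$ for all $j$. It is $n$-truncated if it is
complete and $\gr^jF\in\Cscr_{\leq n-j}$ for all $j$. This implies that $F^j\in\Cscr_{\leq n-j}$ for all $j$, and the converse holds when $\Cscr$ is
right separated.
\item[(B2)] The heart is $\Ch(\Ascr)$, and $\pi_n^\B F$ is the $n$th row of $\E^1(F)$. A complex $K$ corresponds to a complete filtration $\sigma^\star K$ with
$\gr^j\we K^j[-j]$. Its realization $\rho K=|\sigma^\star K|$ satisfies $\pi_n\rho K\iso\H_nK$.
\item[(B3)] By definition $\Dec(F)^s=|\tau^\B_{\geq s}F|$, so that $\gr^s\Dec(F)\we\rho(\pi^\B_sF)[s]$.
\item[(B4)] On $\F\Sp$, the maps $\tau^\B_{\geq a}F\otimes\tau^\B_{\geq b}G\to\tau^\B_{\geq a+b}(F\otimes G)$ make $\Dec$ lax symmetric monoidal. See also~\cite{hedenlund}.
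\end{enumerate}

The next formula is the one for the derived exact couple. For spaces and spectra it is in~\cite{lawson}.

\begin{lemma}\label{lem:homotopy}
There are natural isomorphisms $\pi_n\Dec(F)^s\iso\im(\pi_nF^{s-n}\to\pi_nF^{s-n-1})$, compatible with the transition maps and with the maps to $\pi_n|F|$.
\end{lemma}

\begin{proof}
Let $Y=\tau^\B_{\geq s}F$, $Q=\tau^\B_{\leq s-1}F$, and $j=s-n$. Since $Q^j\in\Cscr_{\leq n-1}$ and $Q^{j-1}\in\Cscr_{\leq n}$, the map
$\pi_nY^j\to\pi_nF^j$ is an isomorphism and $\pi_nY^{j-1}\to\pi_nF^{j-1}$ is a monomorphism. Since $\gr^{j-1}Y\in\Cscr_{\geq n+1}$, the map
$\pi_nY^j\to\pi_nY^{j-1}$ is an epimorphism. So $\pi_nY^{j-1}$ is the stated image. The cofiber of $Y^{j-1}\to|Y|$ is a colimit of
$(n+2)$-connective objects, whence $\pi_nY^{j-1}\iso\pi_n|Y|$.
\end{proof}

\begin{definition}
A map in $\F\Cscr$ is a \emph{cofibration} if it induces a monomorphism on $\pi_*\gr^\star$. Let $\theta\colon F(-1)\to F$ be the natural map given by the
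transition maps, and let $F/\theta$ be its cofiber.
\end{definition}

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item[{\em (i)}] The map $F\to F/\theta$ is a cofibration, and the transition maps of $F/\theta$ are nullhomotopic.
\item[{\em (ii)}] If the transition maps of $P$ are nullhomotopic, then $\Dec(P)^s\in\Nscr$ for all $s$ and $\E^2(P)=0$.
\item[{\em (iii)}] D\'ecalage takes pushouts along cofibrations to pushouts.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\gr^j\theta$ and the transition map of $F/\theta$ are given by the map $F^{j+1}/F^{j+2}\to F^j/F^{j+1}$, which factors through $F^{j+1}/F^{j+1}\we 0$.
This proves (i). Part (ii) follows from Lemma~\ref{lem:homotopy} and Theorem~\ref{thm:antieau}.

For (iii), let $X\to Y$ be a cofibration with cofiber $Z$. The complexes $\pi^\B_sX$, $\pi^\B_sY$, $\pi^\B_sZ$ form a short exact sequence. Therefore the fiber of
$\tau^\B_{\geq s}Y\to\tau^\B_{\geq s}Z$ is $s$-connective. The fiber of $\tau^\B_{\leq s-1}Y\to\tau^\B_{\leq s-1}Z$ is $(s-1)$-truncated, so these two fibers are
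the truncations of $X$. Taking realizations, $\Dec(X)\to\Dec(Y)\to\Dec(Z)$ is a cofiber sequence. To treat the pushout along $X\to X'$, apply this to
the cofibration $X\to Y\oplus X'$ and use that $\Dec$ is additive.
\end{proof}

\section{Localizations}\label{sec:localizations}

\begin{definition}
For a functor $H$, let $W(H)$ be the class of maps it inverts. We call $H\colon\Escr\to\Escr'$ a \emph{localization} if it induces an equivalence
$\Escr[W(H)^{-1}]\we\Escr'$. We say that $\Escr[W^{-1}]$ \emph{has fractions} if every morphism $X\to Y$ of its homotopy category is $w^{-1}f$ for maps
$f\colon X\to Z$ and $w\colon Y\to Z$ of $\Escr$ with $w\in W$.
\end{definition}

Verdier quotients of stable $\infty$-categories, such as $\L_1\Cscr$, are stable and have fractions, and so do their opposites~\cite[Thm.~I.3.3]{ns}.

\begin{lemma}\label{lem:full}
Let $\Phi$ be an exact functor between stable $\infty$-categories. If $\Phi$ is conservative, essentially surjective, and full on homotopy categories, then it is an equivalence.
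\end{lemma}

\begin{proof}
Suppose that $\Phi(f)=0$ for $f\colon X\to Y$, and let $i\colon Y\to\cofib(f)$ be the natural map. Then $\Phi(i)$ has a retraction, which is $\Phi(g)$ for some $g$.
By conservativity $gi$ is an equivalence, so $f=0$. Thus $\Phi$ is an equivalence on homotopy categories, and by exactness on mapping spectra.
\end{proof}

\begin{lemma}\label{lem:further}
Suppose that $\Phi\colon\Escr\to\Escr'$ induces an equivalence $\Escr[W^{-1}]\we\Escr'[W'^{-1}]$ and that both sides have fractions. For any functor $H$ on $\Escr'$
which inverts $W'$, the functor $\Phi$ induces an equivalence $\Escr[W(H\Phi)^{-1}]\we\Escr'[W(H)^{-1}]$.
\end{lemma}

\begin{proof}
A functor inverts a fraction $w^{-1}f$ exactly when it inverts $f$. Hence both sides are obtained from $\Escr[W^{-1}]\we\Escr'[W'^{-1}]$ by inverting all morphisms
which $H$ inverts.
\end{proof}

We need the dual of~\cite[Prop.~7.5.6]{cisinski}, in the following form. Suppose that an $\infty$-category with finite colimits has weak equivalences and cofibrations,
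both containing the equivalences and closed under composition. Assume that the weak equivalences satisfy two-out-of-three, that every map out of the initial object
is a cofibration, that cofibrations and trivial cofibrations are stable under cobase change, and that every map is a cofibration followed by a weak equivalence.
Then the localization has finite colimits, and the localization functor preserves the initial object and pushouts along cofibrations. Any functor to a finitely
cocomplete $\infty$-category which preserves these colimits and inverts the weak equivalences induces a right exact functor on the localization.

\begin{proposition}\label{prop:stable}
Let $(\Escr,W)$ be either $(\F\Cscr,W_2)$ or $(\Mod_R,W(\Dec))$ for a filtered $\bE_1$-ring $R$. Then $\Escr[W^{-1}]$ is stable and has fractions.
The functors $\L_2\Cscr\to\L_1\Cscr$ and $\Mod_R[W^{-1}]\to\Mod_{\Dec(R)}$ induced by d\'ecalage are exact and conservative.
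\end{proposition}

\begin{proof}
For modules, cofibrations are defined on the underlying filtered spectra. A map $X\to Y$ is a cofibration exactly when the map from its fiber to $X$ is zero on
$\pi_*\gr^\star$, so cofibrations are stable under cobase change. By Lemma~\ref{lem:exact}(iii), a cofibration with cofiber $Z$ lies in $W$ exactly when $0\to Z$ does.
So trivial cofibrations are stable under cobase change too. By Lemma~\ref{lem:exact}(i) and (ii), any map $X\to Y$ factors as
$$X\longrightarrow Y\oplus X/\theta\longrightarrow Y,$$
a cofibration followed by a map in $W$. Thus Cisinski's result applies.

The localization is pointed, since $\Escr$ is. The natural cofiber sequence $X\to X/\theta\to X(-1)[1]$ starts with a cofibration, and its middle term becomes zero.
So suspension on $\Escr[W^{-1}]$ is induced by $X\mapsto X(-1)[1]$. This is an automorphism of the pair $(\Escr,W)$, so the localization is
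stable~\cite[Cor.~1.4.2.27]{ha}.

Every morphism in its homotopy category is a composite of maps of $\Escr$ and inverses of maps in $W$. Given $w\colon X\to Y$ in $W$ and $f\colon X\to X'$, push out
the trivial cofibration $X\to Y\oplus X/\theta$ along $f$. This rewrites $fw^{-1}$ as $w'^{-1}f'$, so there are fractions. Finally, the functors induced by
d\'ecalage are exact by Lemma~\ref{lem:exact}(iii), and they kill no nonzero object.
\end{proof}

\section{Filtered rings}\label{sec:rings}

Fix a filtered $\bE_1$-ring $R$. A module is \emph{free} if it is a direct sum of modules $R(j)[n]$. Homotopy classes of maps $R(j)[n]\to M$ correspond to elements
of $\pi_nM^j$. By Lemma~\ref{lem:homotopy}, d\'ecalage of filtered spectra preserves direct sums and filtered colimits.

\begin{lemma}\label{lem:free}
Every free $\Dec(R)$-module is equivalent to $\Dec(P)$ for a free $R$-module $P$ such that $[P,M]\to[\Dec(P),\Dec(M)]$ is surjective for all $R$-modules $M$.
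\end{lemma}

\begin{proof}
It suffices to treat $\Dec(R)(s)[n]$. Let $T=\ins^{s-n}\bS[n]$ and $P=R\otimes T=R(s-n)[n]$. Tensoring with $T$ is an automorphism of $\F\Sp$ which shifts the Beilinson
$t$-structure by $s$. Hence $\tau^\B_{\geq a}R\otimes T\to\tau^\B_{\geq a+s}P$ is an equivalence for all $a$. By (B4), this says that $\Dec(P)$ is free on the image in
$\pi_n\Dec(P)^s$ of the generator in $\pi_nP^{s-n}$. Under this identification, the map in the statement is the natural surjection $\pi_nM^{s-n}\to\pi_n\Dec(M)^s$ of
Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $M$ be an $R$-module and let $u\colon\Dec(M)\to Y$ be a map of $\Dec(R)$-modules. There is a map of $R$-modules $M\to M'$ and an equivalence $\Dec(M')\we Y$ under $\Dec(M)$.
\end{proposition}

\begin{proof}
Let $Z=\fib(u)$. By Lemma~\ref{lem:free}, there is a free module $P$ and a map $\Dec(P)\to Z$, surjective on all homotopy groups of all terms, whose composite with
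$Z\to\Dec(M)$ is homotopic to $\Dec(g)$ for some $g\colon P\to M$. Form the pushout
$$M_1=M\amalg_PP/\theta.$$
By Lemma~\ref{lem:exact}, $\Dec(M_1)$ is the cofiber of $\Dec(g)$. So $u$ extends to a map $u_1\colon\Dec(M_1)\to Y$ whose fiber $Z_1$ is the cofiber of $\Dec(P)\to Z$.
In particular, $Z\to Z_1$ is zero on homotopy groups.

Repeating the construction gives a sequence $M\to M_1\to M_2\to\cdots$ and compatible maps $u_k\colon\Dec(M_k)\to Y$ with fibers $Z_k$. Let $M'=\colim_kM_k$.
The induced map $\Dec(M')\we\colim_k\Dec(M_k)\to Y$ has fiber $\colim_kZ_k\we 0$.
\end{proof}

\begin{theorem}[Localization theorem]\label{thm:modules}
For $r\geq 1$ and any functor $H$ on $\Mod_{\Dec^{(r)}(R)}$, the functor $\Dec^{(r)}$ induces an equivalence
$$\Mod_R[W(H\circ\Dec^{(r)})^{-1}]\we\Mod_{\Dec^{(r)}(R)}[W(H)^{-1}].$$
In particular, $\Dec^{(r)}$ is a localization and
$\Mod_R[W_{r+1}^{-1}]\we\Mod_{\Dec(R)}[W_r^{-1}]\we\widehat{\Mod}_{\Dec^{(r)}(R)}$.
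\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stable}, the functor $\Mod_R[W(\Dec)^{-1}]\to\Mod_{\Dec(R)}$ is an exact conservative functor of stable $\infty$-categories. It is essentially
surjective by Proposition~\ref{prop:approx} with $M=0$.

To see that it is full, let $u\colon\Dec(M)\to\Dec(N)$ be any map, and apply Proposition~\ref{prop:approx} to $(u,\id)\colon\Dec(M\oplus N)\to\Dec(N)$. We obtain
$(f,w)\colon M\oplus N\to M'$ such that $\Dec(w)$ is an equivalence and $u=\Dec(w)^{-1}\Dec(f)$. By Lemma~\ref{lem:full}, $\Dec$ is a localization.

Lemma~\ref{lem:further} now gives the first claim for $r=1$, and the general case follows by induction, replacing $R$ with $\Dec(R)$. For the remaining claims take
$H=\id$ and $H=\E^r$, and use Theorem~\ref{thm:antieau}. Finally, for any filtered ring $R'$, completion exhibits $\widehat{\Mod}_{R'}$ as $\Mod_{R'}[W_1^{-1}]$.
\end{proof}

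\begin{example}\label{ex:rings}
Let $A$ be an $\bE_1$-ring and let $\D(A)$ be its $\infty$-category of left modules, so that $\F\D(A)\we\Mod_{\ins^0A}$. Put $A_r=\Dec^{(r)}(\ins^0A)$. Iterating
Lemma~\ref{lem:homotopy} gives
$$\pi_n\Dec^{(r)}(F)^s\iso\im(\pi_nF^{s-rn}\to\pi_nF^{s-rn-r}).$$
Hence $A_r^s\we\tau_{\geq\lceil s/r\rceil}A$. Theorem~\ref{thm:modules} says that $\F\D(A)\to\Mod_{A_r}$ is a localization, and in particular essentially surjective, and that
$\F\D(A)[W_{r+1}^{-1}]\we\widehat{\Mod}_{A_r}$. The case $A=\bS$ is Corollary~\ref{cor:intro_spectra}.
\end{example}

A $t$-structure is \emph{Grothendieck} if $\Cscr$ is presentable and the $t$-structure is accessible, right complete, and compatible with filtered colimits.
In this case Lurie's Gabriel--Popescu theorem~\cite[Thm.~C.2.4.1]{sag} presents $\Cscr_{\geq 0}$ as an accessible left exact localization of $\D(A)_{\geq 0}$ for a
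connective $\bE_1$-ring $A$. Stabilizing gives a $t$-exact functor $\lambda\colon\D(A)\to\Cscr$ with a fully faithful right adjoint. It restricts to an exact functor
$\lambda^\heartsuit$ from $\pi_0A$-modules to $\Ascr$.

\begin{theorem}\label{thm:grothendieck}
Suppose that the $t$-structure on $\Cscr$ is Grothendieck, and choose $A$ and $\lambda$ as above. Let $\Nscr_r\subseteq\Mod_{A_r}$ consist of the modules $X$ such that
$\lambda^\heartsuit(\pi_n\gr^sX)=0$ for all $n$ and $s$. For $r\geq 1$, the functor $\Dec^{(r)}$ induces an equivalence
$$\L_{r+1}\Cscr\we\Mod_{A_r}/\Nscr_r.$$
In particular, $\L_{r+1}\Cscr$ is stable and presentable.
\end{theorem}

\begin{proof}
The functor $\lambda\colon\F\D(A)\to\F\Cscr$ has a fully faithful right adjoint, so it is a Verdier quotient. By $t$-exactness,
$\E^{r+1}\circ\lambda\iso\lambda^\heartsuit\circ\E^{r+1}$. By Lemma~\ref{lem:further}, $\L_{r+1}\Cscr$ is the localization of $\F\D(A)$ at $W(\lambda^\heartsuit\circ\E^{r+1})$.

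The isomorphism $\E^{r+1}(F)\iso\E^1(\Dec^{(r)}(F))$ is $\pi_0A$-linear, by naturality applied to multiplication by an element of $\pi_0A$ on the underlying filtered
spectrum. So Theorem~\ref{thm:modules} applies with $H=\lambda^\heartsuit\circ\E^1$. The class $W(H)$ consists of the maps with cofiber in $\Nscr_r$.
Finally, $\Nscr_r$ is closed under colimits and is the kernel of the accessible functor $H$, so the quotient is presentable.
\end{proof}

\section{Deligne's shift}\label{sec:shift}

We return to a general $\Cscr$. The heart $\Ascr$ has countable products and coproducts, obtained by applying $\pi_0$ to those of $\Cscr$. They need not be exact.
Let $\K(\Ascr)$ be the dg nerve of $\Ch(\Ascr)$, which is the localization at the chain homotopy equivalences~\cite[Prop.~1.3.4.5]{ha}. It is stable and has countable
products, hence sequential limits. Let $\D(\Ascr)$ be its Verdier quotient by the acyclic complexes.

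\begin{construction}[Realization]\label{const:realization}
The functor $\rho\colon\Ch(\Ascr)\to\Cscr$ takes short exact sequences to cofiber sequences. If $K$ is concentrated in homological degrees $\geq m$, then
$\rho K$ is a colimit of $m$-connective objects, so it is $m$-connective. If $K$ is concentrated in degrees $\leq m$, then $\rho K\we\sigma^{-m}K$ is $m$-truncated.

A contractible complex has the form $K^j=B^j\oplus B^{j+1}$, with differential the identity on $B^{j+1}$. It corresponds to the filtration with terms $B^j[-j]$ and zero
transition maps, so $\rho K\we 0$. A chain homotopy equivalence $X\to Y$ factors as $X\to Y\oplus\mathrm{Cone}(\id_X)\to Y$, where the first map is a monomorphism with
contractible cokernel. Hence $\rho$ inverts it. We obtain exact functors
$$\rho\colon\K(\Ascr)\to\Cscr\qquad\text{and}\qquad\bar\rho\colon\D(\Ascr)\to\Cscr/\Nscr.$$
\end{construction}

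\begin{example}\label{ex:derived}
If $\Ascr$ is a Grothendieck abelian category and $\Cscr=\D(\Ascr)$, then $\sigma^\star K$ is the stupid filtration of $K$, whose colimit is $K$. So $\bar\rho$ is the identity.
\end{example}

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\Dec\colon\L_{r+1}\Cscr\to\L_r\Cscr$ is an equivalence for all $r\geq 1$;
\item[{\em (b)}] $\Dec\colon\L_2\Cscr\to\L_1\Cscr$ is an equivalence;
\item[{\em (c)}] $\bar\rho\colon\D(\Ascr)\to\Cscr/\Nscr$ is an equivalence.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. The main difficulty is to represent filtrations which are infinite in both directions by filtered complexes, with no
exactness of sums or products available. We do this one weight at a time.

\begin{construction}\label{const:windows}
Let $\Kscr$ be any stable $\infty$-category. For a finite interval $I=[a,b]$ of integers, let $\F^I\Kscr=\Fun(I^\op,\Kscr)$ and put $|X|=X^a$.
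The restriction from $[a-1,b]$ to $I$ forgets $X^{a-1}$, and the restriction from $[a,b+1]$ to $I$ takes the quotient of each term by $X^{b+1}$.
Extensions of $X\in\F^I\Kscr$ are described by the new graded piece $x$ and a boundary map:
\begin{equation}\label{eq:extension}
|X|[-1]\to x\quad\text{for }[a,b+1],\qquad\qquad x[-1]\to|X|\quad\text{for }[a-1,b].
\end{equation}
More precisely, the two restriction functors are base changes of the source and target functors $\Fun(\Delta^1,\Kscr)\to\Kscr$, naturally in exact functors.

Choose intervals $\emptyset=I_0\subset I_1\subset\cdots$ exhausting $\bZ$, where $I_n$ has $n$ elements, and set $\Fhat\Kscr=\lim_n\F^{I_n}\Kscr$.
If $\Kscr$ has sequential limits, this is the usual $\infty$-category of complete filtrations, which are recovered from their finite subquotients by
$F^i\we\lim_jF^i/F^j$. In that case $\F\Kscr\to\Fhat\Kscr$ is completion, which is a Verdier quotient.
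\end{construction}

\begin{proposition}\label{prop:windows}
If $q\colon\Kscr\to\Dscr$ is a Verdier quotient, then so is $q\colon\Fhat\Kscr\to\Fhat\Dscr$.
\end{proposition}

\begin{proof}
By the existence of fractions on both sides,
\begin{itemize}
\item[$(*)$] the functors $\Kscr_{e/}\to\Dscr_{qe/}$ and $\Kscr_{/e}\to\Dscr_{/qe}$ are essentially surjective for all $e\in\Kscr$.
\end{itemize}
Given an object of $\Fhat\Dscr$, it follows from $(*)$ and~\eqref{eq:extension} that any lift of its restriction to $I_n$ extends to a lift of its restriction to $I_{n+1}$.
So $\Fhat\Kscr\to\Fhat\Dscr$ is essentially surjective.

Now let $X,Y\in\Fhat\Kscr$ and $\varphi\colon qX\to qY$. Let $J$ be the poset $0\leftarrow 1\to 2\leftarrow 3$. We claim that the $J$-diagram
$$qX\xleftarrow{\ \id\ }qX\xrightarrow{\ \varphi\ }qY\xleftarrow{\ \id\ }qY$$
lifts to $\Fhat\Kscr$ with the prescribed values $X$ at $0$ and $Y$ at $3$. Suppose that such a lift $Z$ has been constructed over $I_n$, and that $I_{n+1}$ adds a new largest element.
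Let $e=|Z|[-1]\colon J\to\Kscr$. By~\eqref{eq:extension}, we are given a $J$-diagram $\bar z$ in $\Dscr$ under $qe$, and we must lift it to a $J$-diagram $z$ under $e$.
The maps $e_0\to z_0$ and $e_3\to z_3$ are prescribed by $X$ and $Y$.

Since $\bar z_1\to\bar z_0$ is an equivalence, we may take $z_1=z_0$, with structure map $e_1\to e_0\to z_0$. An extension over the remaining vertex $2$ is the same as a map
$$z_1\amalg_{e_1}e_2\amalg_{e_3}z_3\longrightarrow z_2.$$
The functor $q$ preserves this finite colimit, so $(*)$ provides such a map lifting the one given by $\bar z$. If $I_{n+1}$ adds a new smallest element, the argument is dual,
as $J^\op\iso J$: one takes $z_2=z_3$ and obtains $z_1$ from the second half of $(*)$. Passing to the limit over $n$ proves the claim.

The outer maps of the lift are inverted by $q$. Hence the exact conservative functor $\Fhat\Kscr/\ker(q)\to\Fhat\Dscr$ is full, and Lemma~\ref{lem:full} applies.
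\end{proof}

Let $\Mscr$ be the ordinary category of functors $X\colon\bZ^\op\to\Ch(\Ascr)$ whose transition maps are monomorphisms. Applying $\rho$ termwise gives
$\rho\colon\Mscr\to\F\Cscr$.

\begin{lemma}\label{lem:strict}
Suppose that $\bar\rho$ is an equivalence. Then $\rho\colon\Mscr\to\L_1\Cscr$ is essentially surjective. Every morphism $\rho X\to\rho Y$ in the homotopy category of
$\L_1\Cscr$ is a composite of maps $\rho(f)$ and inverses of invertible maps $\rho(w)$, with $f$ and $w$ in $\Mscr$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:windows} for $\Cscr\to\Cscr/\Nscr$ gives $\L_1\Cscr\we\Fhat(\Cscr/\Nscr)$. The same proposition for $\K(\Ascr)\to\D(\Ascr)$ then shows that
$$\F\K(\Ascr)\to\Fhat\K(\Ascr)\to\Fhat\D(\Ascr)\we\L_1\Cscr$$
is a Verdier quotient. This composite is induced by $\rho$. Since Verdier quotients have fractions, it suffices to prove the two assertions for $\Mscr\to\F\K(\Ascr)$.

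As $\bZ^\op$ is a free category, every object of $\F\K(\Ascr)$ is represented by a functor $X\colon\bZ^\op\to\Ch(\Ascr)$. Its telescope $TX$ is the mapping cone of the map
$$\bigoplus_j\ins^{j-1}X^j\longrightarrow\bigoplus_j\ins^jX^j$$
given by the difference of $\theta$ and the transition maps of $X$. The transition maps of $TX$ are degreewise split inclusions, so $TX\in\Mscr$. The natural map $TX\to X$ is a
termwise chain homotopy equivalence. This proves essential surjectivity.

For $Y\in\Mscr$, the complex of strict maps $TX\to Y$ is the homotopy fiber of the difference map $\prod_j\Hom(X^j,Y^j)\to\prod_j\Hom(X^j,Y^{j-1})$ between Hom complexes.
This also computes the mapping spectrum in $\F\K(\Ascr)$. So every morphism $X\to Y$ there is represented by a span $X\leftarrow TX\to Y$ of strict maps.
\end{proof}

\begin{notation}
Deligne's d\'ecalage and shift are the endofunctors of $\Mscr$ given by
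$$\Dec(X)^s_n=X^{s-n}_n\cap d^{-1}(X^{s-n+1}_{n-1})\qquad\text{and}\qquad(SX)^s_n=X^{s+n}_n.$$
From the formulas, $\Dec\circ S=\id$, and there is a natural inclusion $\varepsilon\colon S\,\Dec(X)\to X$ with $\Dec(\varepsilon)=\id$; see~\cite[Sec.~2.3]{cg}.
\end{notation}

The next lemma adapts the proof of~\cite[Thm.~5.4]{antieau} to a general $\Cscr$.

\begin{lemma}\label{lem:deligne}
There is a natural map $\Dec(\rho X)\to\rho\,\Dec(X)$ in $W_1$ for $X\in\Mscr$.
\end{lemma}

\begin{proof}
Define a subobject $G_s\subseteq X$ in $\Mscr$ by $(G_s)^w_n=X^w_n$ for $n>s-w$ and $(G_s)^w_n=\Dec(X)^s_n$ for $n\leq s-w$. Then $G_{s+1}\subseteq G_s$, and $\gr^wG_s$ is the
good truncation $\tau_{\geq s-w}\gr^wX$. By Construction~\ref{const:realization}, $\rho G_s$ is $s$-connective in the Beilinson $t$-structure.

The complex $\gr^wX/\gr^wG_s$ is concentrated in degrees $\leq s-w$ and has $\H_{s-w}=0$, so its realization lies in $\Cscr_{\leq s-w-1}$. The complex $Q^w=X^w/G_s^w$ is also
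concentrated in degrees $\leq s-w$. So for each $j$, the map $\sigma^jQ^w\to\rho Q^w$ is an equivalence once $w\geq s+j$. It follows that
$$\lim_w\rho Q^w\we\lim_j\lim_w\sigma^jQ^w\we\lim_w\lim_j\sigma^jQ^w\we 0.$$
Thus the cofiber of $\rho G_s\to\rho X$ is complete and $(s-1)$-truncated. This identifies the tower $\rho G_\star$ with $\tau^\B_{\geq\star}\rho X$, naturally in $X$.

The inclusion $G_s^w\subseteq\Dec(X)^s$ is an isomorphism in degrees $\leq s-w$. So the induced map $\Dec(\rho X)^s\we\colim_w\rho G_s^w\to\rho\,\Dec(X)^s$ has a cofiber which is
$m$-connective for all $m$. In particular, it is an isomorphism on homotopy objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (a) implies (b). The converse is Lemma~\ref{lem:further} with $H=\E^r$.

Assume (b). The functors $\sigma^\star$ and $\pi_0^\B$ descend to functors between $\D(\Ascr)$ and $\L_2\Cscr$. The functors $\ins^0$ and $\gr^0$ descend to functors between
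$\Cscr/\Nscr$ and $\L_1\Cscr$. We have $\pi_0^\B\sigma^\star\we\id$ and $\gr^0\ins^0\we\id$. By (B3),
$$\Dec\circ\sigma^\star\we\ins^0\circ\bar\rho\qquad\text{and}\qquad\gr^0\circ\Dec\we\bar\rho\circ\pi^\B_0.$$
Hence $\pi_0^\B\circ\Dec^{-1}\circ\ins^0$ is an inverse to $\bar\rho$, proving (c).

Assume (c). By Proposition~\ref{prop:stable}, $\Dec\colon\L_2\Cscr\to\L_1\Cscr$ is exact and conservative. Write $\rho_i\colon\Mscr\to\L_i\Cscr$ for the functors induced by $\rho$.
By Lemma~\ref{lem:deligne}, $\Dec\circ\rho_2\we\rho_1\circ\Dec$, and so
$$\Dec\circ\rho_2S\we\rho_1.$$
By Lemma~\ref{lem:strict}, $\rho_1$ is essentially surjective. Hence so are $\Dec$ and $\rho_2$. By conservativity, $\rho_2(\varepsilon)$ is an equivalence, so every object of
$\L_2\Cscr$ has the form $\rho_2SX$.

A morphism $\Dec(\rho_2SX)\to\Dec(\rho_2SY)$ is a morphism $\rho_1X\to\rho_1Y$. By Lemma~\ref{lem:strict}, it is represented by a zigzag in $\Mscr$ whose backward maps are inverted
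by $\rho_1$. By conservativity they are inverted by $\rho_2S$ as well, and applying $\rho_2S$ to the zigzag gives a preimage. So $\Dec$ is full, and (b) follows from Lemma~\ref{lem:full}.
\end{proof}

\section{Higher pages}\label{sec:higher}

We begin with an obstruction which is valid for every $\Cscr$ and every page. Consider the following condition.
\begin{itemize}
\item[(E)] For each $X\in\Cscr$, there is a map $Y\to X$ which is an epimorphism on $\pi_0$ and is zero on $\pi_n$ for all $n\neq 0$.
\end{itemize}

\begin{proposition}\label{prop:obstruction}
If $\Dec\colon\L_{r+1}\Cscr\to\L_r\Cscr$ is essentially surjective for some $r\geq 1$, then {\em (E)} holds.
\end{proposition}

\begin{proof}
For $F\in\F\Cscr$, put $Z(F)=F^0/F^r$ and $T(F)=F^{-r+1}/F^1$. By the definition of the spectral sequence~\cite[Const.~1.2.2.6]{ha},
$$\E^r_{0,n}(F)=\im(\pi_nZ(F)\to\pi_nT(F)).$$
Call a subobject $B\subseteq\E^r_{0,0}(F)$ \emph{isolated} if there is a map $Y\to Z(F)$ such that the image of $\pi_nY$ in $\E^r_{0,n}(F)$ is $B$ for $n=0$ and is zero for $n\neq 0$.
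Any map of filtrations takes isolated subobjects to isolated subobjects.

Suppose that $w\colon F\to G$ is in $W_r$ and that $Y\to Z(G)$ isolates $B$. Let $Y'=Z(F)\times_{T(G)}Y$. By the Mayer--Vietoris sequence, the image of $\pi_nY'$ in $\pi_nZ(F)$ is the
preimage of $\im(\pi_nY\to\pi_nT(G))$ under the composite
$$\pi_nZ(F)\twoheadrightarrow\E^r_{0,n}(F)\iso\E^r_{0,n}(G)\subseteq\pi_nT(G).$$
So $Y'$ isolates $w^{-1}(B)$. It follows that all morphisms in $\L_r\Cscr$ preserve isolated subobjects. In particular, the property that $\E^r_{0,0}(F)$ itself is isolated depends
only on the equivalence class of $F$ in $\L_r\Cscr$.

If $F$ is a d\'ecalage, then $\gr^0F\we\rho K$ for a complex $K$. Let $C\subseteq K_0$ be the object of cycles. The map $C\we\rho(C[0])\to\gr^0F$ is an epimorphism on $\pi_0$, and its source
lies in the heart. As $Z(F)\to T(F)$ factors through $\gr^0F$, the object $Z(F)\times_{\gr^0F}C$ isolates all of $\E^r_{0,0}(F)$.

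By essential surjectivity, every filtration therefore has this property. For $F=\ins^0X$ we have $Z(F)=T(F)=X$, and the property is (E).
\end{proof}

\begin{corollary}
Let $A$ be a connective $\bE_1$-ring. If $A$ is discrete, then $\Dec\colon\L_{r+1}\D(A)\to\L_r\D(A)$ is an equivalence for all $r\geq 1$. Otherwise it is not essentially surjective for any $r\geq 1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:criterion} and Example~\ref{ex:derived}. For the second, a map $Y\to A$ which is surjective on $\pi_0$ has a section, so (E) forces $A$ to be discrete.
\end{proof}

For the rest of the paper, the $t$-structure on $\Cscr$ is Grothendieck and separated, so $\Nscr=0$ and $\Ascr$ is a Grothendieck abelian category. The functor
$\rho=\bar\rho\colon\D(\Ascr)\to\Cscr$ is $t$-exact. It preserves direct sums, as one checks on homotopy objects, so it has an accessible right adjoint $U$.
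Let $\Gscr\subseteq\Cscr$ be the stable subcategory of objects at which the counit $\rho U\to\id$ is an equivalence.

\begin{lemma}\label{lem:injective}
If {\em (E)} holds, then every $X\in\Cscr$ admits a $\pi_*$-monomorphism to a formal object which lies in $\Gscr$.
\end{lemma}

\begin{proof}
Embed each $\pi_nX$ in an injective object $J_n$ of $\Ascr$. By Brown representability, which holds in any presentable stable $\infty$-category, there is an object $I\in\Cscr$ with
$$[Y,I]\iso\prod_n\Hom_\Ascr(\pi_nY,J_n)$$
naturally in $Y$. Let $u_n\colon\pi_nI\to J_n$ be the universal maps. The embeddings classify a $\pi_*$-monomorphism $X\to I$.

The complex $J$ with terms $J_n$ and zero differential represents $K\mapsto\prod_n\Hom(\H_nK,J_n)$ on $\D(\Ascr)$. Hence $UI\we J$, and the counit $\rho J\to I$ induces a section of each $u_n$.
As $\rho J\we\bigoplus_nJ_n[n]$ is formal, it remains to see that each $u_n$ is a monomorphism.

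Let $X'$ be the fiber of the map $\tau_{\geq n}I\to J_n[n]$ given by $u_n$. The image of $\pi_nX'$ in $\pi_nI$ is $\ker(u_n)$. By (E), there is a map $Y\to X'$ which is an epimorphism on $\pi_n$ and zero
on all other homotopy objects. The composite $Y\to I$ is classified by the zero family, so it is nullhomotopic. Thus $\ker(u_n)=0$.
\end{proof}

\begin{lemma}\label{lem:resolution}
If {\em (E)} holds, then every $F\in\F\Cscr$ admits a map $F\to F'$ in $W_2$ with $\gr^sF'\in\Gscr$ for all $s$.
\end{lemma}

\begin{proof}
Let $P$ be the fiber of $\theta\colon F\to F(1)$. As in Lemma~\ref{lem:exact}, its transition maps are nullhomotopic and each $\gr^sP\to\gr^sF$ has a section.
Choose $\pi_*$-monomorphisms $P^s\to Q^s$ with $Q^s\in\Gscr$. They assemble into a map $P\to Q$, where $Q$ has zero transition maps. The short exact sequences
$$0\to\pi_nP^s\to\pi_n\gr^sP\to\pi_{n-1}P^{s+1}\to 0$$
and their analogues for $Q$ show that $P\to Q$ is a cofibration. It lies in $W_2$ by Lemma~\ref{lem:exact}(ii). So its cobase change $F\to F_1=F\amalg_PQ$ lies in $W_2$.
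Moreover, $\gr^sF\to\gr^sF_1$ factors through $\gr^sQ\in\Gscr$.

Choose a regular cardinal $\kappa$ such that $U$ preserves $\kappa$-filtered colimits. Iterate the construction, taking colimits at limit ordinals, to obtain $F_\alpha$ for $\alpha\leq\kappa$.
Since $\E^2$ preserves filtered colimits, $F\to F_\kappa$ lies in $W_2$. The functor $c=\cofib(\rho U\to\id)$ vanishes on $\Gscr$, so each map $c(\gr^sF_\alpha)\to c(\gr^sF_{\alpha+1})$ is
nullhomotopic. Therefore $c(\gr^sF_\kappa)\we\colim_{\alpha<\kappa}c(\gr^sF_\alpha)$ has no homotopy objects, and so it vanishes. Take $F'=F_\kappa$.
\end{proof}

\begin{theorem}\label{thm:higher}
For a separated Grothendieck $t$-structure, the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\Dec\colon\L_{r+1}\Cscr\to\L_r\Cscr$ is an equivalence for all $r\geq 2$;
\item[{\em (b)}] it is essentially surjective for some $r\geq 1$;
\item[{\em (c)}] condition {\em (E)} holds;
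\item[{\em (d)}] every object of $\Cscr$ admits a $\pi_*$-monomorphism to a formal object.
\end{enumerate}
When they hold, $\rho$ induces equivalences $\L_r\D(\Ascr)\we\L_r\Cscr$ for all $r\geq 2$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Proposition~\ref{prop:obstruction} shows that (b) implies (c), and Lemma~\ref{lem:injective} shows that (c) implies (d). If $X\to\bigoplus_nB_n[n]$ is a
$\pi_*$-monomorphism, then the fiber of $X\to\bigoplus_{n\neq 0}B_n[n]$ is as required by (E). So (d) implies (c).

Assume (c). The functor $\rho\colon\F\D(\Ascr)\to\F\Cscr$ is exact and does not change spectral sequences. By Proposition~\ref{prop:stable} and Cisinski's result, it induces an exact conservative
functor $\L_2\D(\Ascr)\to\L_2\Cscr$. If all graded pieces of $F'$ lie in $\Gscr$, then the counit $\rho UF'\to F'$ lies in $W_1$. So this functor is essentially surjective by Lemma~\ref{lem:resolution}.

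A morphism $\rho X\to\rho Y$ in $\L_2\Cscr$ is a fraction $\rho X\to F'\leftarrow\rho Y$, and by Lemma~\ref{lem:resolution} we may assume that the graded pieces of $F'$ lie in $\Gscr$.
In the adjoint cospan $X\to UF'\leftarrow Y$, the second map lies in $W_2$ by two-out-of-three. This cospan gives a preimage. By Lemmas~\ref{lem:full} and~\ref{lem:further},
$\L_r\D(\Ascr)\we\L_r\Cscr$ for all $r\geq 2$.

By (B1) and right separatedness, $\rho$ is $t$-exact for the Beilinson $t$-structures. It preserves colimits, so it commutes with d\'ecalage. Now (a) follows from
Theorem~\ref{thm:criterion} applied to $\D(\Ascr)$ and Example~\ref{ex:derived}.
\end{proof}

\begin{corollary}\label{cor:first}
For a separated Grothendieck $t$-structure, $\Dec\colon\L_2\Cscr\to\L_1\Cscr$ is an equivalence if and only if every object of $\Cscr$ receives a $\pi_*$-epimorphism from a formal object.
\end{corollary}

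\begin{proof}
Taking shifts and sums, the condition says that every connective object receives a $\pi_0$-epimorphism from an object of the heart, i.e., that $\Cscr_{\geq 0}$ is $0$-complicial.
By~\cite[Prop.~C.5.4.5]{sag}, a separated Grothendieck prestable $\infty$-category is $0$-complicial exactly when it is equivalent to $\D(\Ascr)_{\geq 0}$.
Now use Theorem~\ref{thm:criterion} and Example~\ref{ex:derived}.
\end{proof}

\begin{example}[The first page is exceptional]\label{ex:neeman}
Let $\Ascr$ be the category of representations of the additive group over a field of characteristic $p>0$. Neeman proved that $\D(\Ascr)$ is not left complete~\cite{neeman}.
Let $\Cscr=\lim_n\D(\Ascr)_{\leq n}$ be its left completion, which has a separated Grothendieck $t$-structure~\cite[Prop.~C.3.6.3]{sag}. The $t$-exact functor $\D(\Ascr)\to\Cscr$ cannot be an
equivalence, so~\eqref{eq:main} is not an equivalence for $r=1$.

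Given $X\in\Cscr$, embed $\pi_nX$ in an injective object $J_n$. Since $\tau_{\leq n}X$ lies in $\D(\Ascr)_{\leq n}$, the embedding is induced by a map $X\to\tau_{\leq n}X\to J_n[n]$.
Left and right completeness give $\prod_nJ_n[n]\we\bigoplus_nJ_n[n]$ in $\Cscr$. So condition (d) of Theorem~\ref{thm:higher} holds, and~\eqref{eq:main} is an equivalence for every $r\geq 2$.
\end{example}

\end{document}
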